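\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Reversible Finsler metrics of positive flag curvature]
{The classification of homogeneous spaces with reversible Finsler metrics of positive flag curvature}
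\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Xu and W.~Ziller showed that a compact simply connected coset space with an invariant reversible Finsler metric of positive flag curvature either has an invariant Riemannian metric of positive sectional curvature, or is one of five spaces for which the question stayed open. We decide all five cases. Such Finsler metrics exist on $Sp(2)/\diag(z,z)$, $Sp(2)/\diag(z,z^3)$ and $G_2/SU(2)$, and do not exist on the other two spaces. This completes the classification, and the resulting list is strictly longer than the Riemannian one.

\vspace{2mm}\noindent Key words and phrases: homogeneous Finsler spaces, reversible metrics, positive flag curvature, normal homogeneous metrics, geodesic vectors, adjoint orbits.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to complete the list of compact simply connected coset spaces that carry an invariant reversible Finsler metric of positive flag curvature. We begin with an informal account of earlier work, of the result and of the method. Exact statements are given in Section \ref{pre}.

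A \textit{Finsler metric} $F$ assigns a smooth strongly convex norm, not necessarily symmetric, to every tangent space. It is \textit{reversible} if $F(-v)=F(v)$. Its \textit{flag curvature} depends on a tangent plane and on a nonzero vector in this plane; for Riemannian metrics it is the sectional curvature \cite{BCS}.

The simply connected homogeneous Riemannian manifolds of positive curvature were classified by M.~Berger, N.~Wallach, S.~Aloff and L.~B\'erard-Bergery \cite{Be,Wa,AW,BB}; see \cite{XW,WZ} for the correction of one case and for a new proof. Besides the manifolds underlying rank one symmetric spaces, there are three flag manifolds, two Berger spaces and the Aloff--Wallach spaces.

The same classification for Finsler metrics is the main problem of the survey \cite{DX}. For normal homogeneous Finsler metrics (see \cite{DX}), and for all metrics in even dimensions \cite{XDHH}, the answer is the Riemannian one. For reversible metrics in odd dimensions, M.~Xu and S.~Deng \cite{XD} and M.~Xu and W.~Ziller \cite{XZ} excluded all spaces outside the Riemannian list except five, of dimensions $9$, $9$, $11$, $11$ and $17$. Further results on these five concern special metrics, such as $(\alpha,\beta)$-metrics \cite{XZ} and very standard metrics \cite{XX}.

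We exclude two of the five spaces (Section \ref{neg}) and construct invariant reversible metrics of positive flag curvature on the other three (Sections \ref{Gtwo} and \ref{Sptwo}). Thus reversibility does not force the Riemannian answer.

Our use of geodesic vectors has a precedent in the classification of $\delta$-homogeneous manifolds by V.N.~Berestovski\u\i, E.V.~Nikitenko and Yu.G.~Nikonorov \cite{BNN}. There a metric is tested on adjoint orbits. The extremal points are geodesic vectors, a chain $H\subset K\subset G$ with symmetric $G/K$ brings them to normal forms, and the characteristic polynomial keeps track of the orbit. We study curvature, using the dual norm in place of the norm. One well-chosen geodesic vector excludes each of the two spaces. In the constructions, the curvature at geodesic vectors has to be arranged by hand. Away from them it can be corrected through higher derivatives of the norm, a freedom which quadratic norms lack. For $Sp(2)$ these corrections are organized by the quartic coefficient of the characteristic polynomial.

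Several ideas are borrowed. Proposition \ref{curv} is a dual form of L.~Huang's curvature formula \cite{Hu}. One of the two exclusions adapts B.~Wilking's lemma on the smallest eigenvalue \cite{WZ}, which Huang has used for Finsler metrics on Lie groups (see \cite{DX}). For quadratic deformations and trivial isotropy, the cubic expression (\ref{P}) is due to J.~Huizenga and K.~Tapp \cite{HT}; see also \cite{ST}. Shrinking the fibres of $G/H\to G/K$ goes back to \cite{Wa,Ch}. Perturbations of the normal metric on $Sp(2)/\diag(z,z)$ were studied by M.~Xu and J.A.~Wolf \cite{XW}, who obtained Riemannian metrics with positive curvature on all commuting planes. The use of the Hahn--Banach theorem in Lemma \ref{thin} is modelled on \cite{Su}.

\begin{remark}
Our metrics are arbitrarily close to normal homogeneous Riemannian metrics. They are not explicit, since the proof uses general position and compactness.
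\end{remark}

We leave the following questions open.

\begin{quest}
Do the two excluded spaces admit invariant non-reversible metrics of positive flag curvature?
\end{quest}

\begin{quest}
What is the best pinching of an invariant reversible metric on each of the three new spaces?
\end{quest}

\section{Preliminaries}\label{pre}

Let $G$ be a compact connected Lie group acting almost effectively on a simply connected space $G/H$. We do not distinguish between $G$ and its finite coverings. The five spaces are
\begin{gather*}
M_1=Sp(2)/\diag(z,z),\qquad M_2=Sp(2)/\diag(z,z^3),\qquad M_3=G_2/SU(2),\\
M_4=Sp(3)/\diag(z,z,q),\qquad M_5=SU(4)/\diag(zU,z,\bar z^3),
\end{gather*}
where $z\in U(1)$, $q\in Sp(1)$, $U\in SU(2)$, and $SU(2)\subset G_2$ corresponds to a long root. None of them has an invariant Riemannian metric of positive sectional curvature \cite{WZ}.

\begin{theorem}[\cite{XZ}, with \cite{XDHH,XD}]\label{known}
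If $G/H$ has an invariant reversible Finsler metric of positive flag curvature, then either it has an invariant Riemannian metric of positive sectional curvature, or it is one of $M_1,\dots,M_5$.
\end{theorem}

Fix an $\Ad(G)$-invariant inner product $\la\cdot,\cdot\ra$ on $\fg$ and the orthogonal decomposition $\fg=\fh\oplus\fp$. Subscripts denote orthogonal projections. We describe an invariant Finsler metric $F$ by the function $E=\frac12(F^*)^2$ on $\fp\cong\fp^*$, where $F^*$ is the dual norm. It can be any $\Ad(H)$-invariant, positively $2$-homogeneous function which is smooth with positive definite Hessian away from $0$. The metric is reversible if and only if $E$ is even.

For $x\in\fp\setminus0$, let $v$ and $A$ be the gradient and the Hessian of $E$ at $x$. The fundamental tensor of $F$ at $v$ is $g_v=\la A^{-1}\cdot,\cdot\ra$. Invariance of $E$ gives the first of the identities
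\begin{equation}\label{inv}
[x,v]_\fh=0,\qquad [x,A\xi]_\fh=[v,\xi]_\fh\quad(\xi\in\fp),
\end{equation}
and the second one is its derivative. Let $x$ move according to the Euler equation $\dot x=[x,v]$. It stays in its adjoint orbit, and if $[x,v]=0$, then $v$ is a geodesic vector. For a $\fp$-valued function $w(t)$ put $w'=\dot w+[v,w]_\fp$. This derivative is compatible with $\la\cdot,\cdot\ra$, and we extend it to operators by the Leibniz rule. Put $\Omega w=[x,w]_\fp$.

\begin{prop}\label{curv}
Let $R_v$ be the Riemann curvature operator of $F$, let $y=A\xi$ and $\kappa(x,\xi)=g_v(R_vy,y)$. Then
\begin{equation}\label{kap}
\kappa=\tfrac12\la A''\xi,\xi\ra-\tfrac34\la A^{-1}A'\xi,A'\xi\ra+\tfrac12\la A'\xi,\Omega y\ra
+\tfrac14\la A\Omega y,\Omega y\ra+\la[v,y]_\fh,[x,y]_\fh\ra .
\end{equation}
The flag curvature is positive if and only if $\kappa(x,\xi)>0$ for all orthonormal $x,\xi\in\fp$.
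\end{prop}

\begin{proof}
Along a geodesic $g(t)H$ the momentum $\Ad(g)x$ is constant. Hence $g^{-1}\dot g=v+a$ with $a(t)\in\fh$, and $\dot x=[x,v+a]$. Vary a geodesic with $a=0$ through geodesics, choosing the lifts so that $J=g^{-1}\delta g\in\fp$. From $\delta(v+a)=\dot J+[v,J]$ we get $A\,\delta x=J'$ and $\delta a=[v,J]_\fh$. Therefore
$$
(A^{-1}J')'=\Omega J'+[x,[v,J]_\fh].
$$
This equation holds for all Jacobi fields, so it is equivalent to $\nabla_t^2J+R_vJ=0$. Write the covariant derivative as $\nabla_tJ=J'+NJ$ and compare coefficients:
$$
N=-\tfrac12(A'A^{-1}+A\Omega),\qquad R_vy=-A[x,[v,y]_\fh]-N'y-N^2y .
$$
Since $\Omega$ and $\Omega'$ are skew-symmetric,
\begin{align*}
-2\la N'y,\xi\ra&=\la A''\xi,\xi\ra-\la A^{-1}A'\xi,A'\xi\ra+\la A'\xi,\Omega y\ra,\\
4\la N^2y,\xi\ra&=\la A^{-1}A'\xi,A'\xi\ra-\la A\Omega y,\Omega y\ra .
\end{align*}
This gives (\ref{kap}). The last assertion follows from $v=Ax$ and $R_vv=0$.
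\end{proof}

In each of the five cases $H$ has a central element $j$ for which $\Ad(j)$ is an involution. Let $\fg=\fk\oplus\fm$ be its $(\pm1)$-eigenspace decomposition, and write $\fk=\fh\oplus\fq$, so that $\fp=\fq\oplus\fm$. An even invariant function is preserved by $-\Ad(j)$, which equals $1$ on $\fm$ and $-1$ on $\fq$. Consequently,
\begin{equation}\label{rev}
v\in\fm,\quad A\fm\subset\fm,\quad A\fq\subset\fq\qquad\text{for } x\in\fm\setminus0 .
\end{equation}

Sections \ref{neg}, \ref{Gtwo} and \ref{Sptwo} prove the next three theorems, in this order.

\begin{theorem}\label{no}
The spaces $M_4$ and $M_5$ have no invariant reversible Finsler metric of positive flag curvature.
\end{theorem}

\begin{theorem}\label{yesG}
The space $M_3$ has an invariant reversible Finsler metric of positive flag curvature.
\end{theorem}

\begin{theorem}\label{yesSp}
The spaces $M_1$ and $M_2$ have invariant reversible Finsler metrics of positive flag curvature.
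\end{theorem}

Together with Theorem \ref{known}, which is used nowhere else, they give the classification.

\begin{theorem}\label{main}
A compact simply connected space $G/H$ has an invariant reversible Finsler metric of positive flag curvature if and only if it has an invariant Riemannian metric of positive sectional curvature or is one of $M_1$, $M_2$, $M_3$.
\end{theorem}

\section{The spaces $Sp(3)/\diag(z,z,q)$ and $SU(4)/\diag(zU,z,\bar z^3)$}\label{neg}

\begin{lemma}\label{geo}
If $[x,v]=[v,\xi]=0$, then $A'\xi=[v,y]_\fp$ and $\la A''\xi,\xi\ra=0$.
\end{lemma}

\begin{proof}
Here $x(t)$ and $A(t)$ are constant, and the constant function $\xi$ satisfies $\xi'=0$. Hence $A'\xi=y'$, and $\la A''\xi,\xi\ra$ is the second derivative of a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
For $M_4$ take $j=\diag(1,1,-1)$, so that $\fk=sp(2)\oplus sp(1)$ and $\fm=\mathbb H^2$. Let $x$ maximize $E$ on the unit sphere of $\fm$, and put $\lambda=2E(x)$. By (\ref{rev}), $v=\lambda x$ and $0<A\le\lambda$ on $\fm$. The centralizer of $x$ in $sp(2)$ has dimension three, and $\fq$ is a hyperplane in $sp(2)$. So some unit vector $\xi\in\fq$ commutes with $x$. Then $y\in\fq$ and $b=[x,y]\in\fm$. By (\ref{kap}) and Lemma \ref{geo},
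$$
\kappa(x,\xi)=-\tfrac34\lambda^2\la A^{-1}b,b\ra+\tfrac12\lambda|b|^2+\tfrac14\la Ab,b\ra\le0 .
$$

For $M_5$ take $j=\diag(-1,-1,1,1)$. Then $\fm$ is the space of complex $2\times2$ matrices, and $H$ acts by $x\mapsto Ux\diag(1,z^4)$. Let $x$ be the normalized identity matrix. Its orbits under $H$ and under $K=S(U(2)\times U(2))$ are the same multiple of $U(2)$, so $[\fh,x]=[\fk,x]$. It follows that for $w\in\fm$ the condition $[x,w]_\fh=0$ implies $[x,w]=0$.

By (\ref{inv}) and (\ref{rev}) this applies to $v$. The symmetric space $G/K$ has rank two, so $x$ and $v$ lie in an abelian plane in $\fm$. Let $\xi\perp x$ be a unit vector of this plane. By (\ref{inv}) and (\ref{rev}) the same implication applies to $y$. Thus $[x,y]=0$, and $\kappa(x,\xi)=-\frac34\la A^{-1}A'\xi,A'\xi\ra\le0$.
\end{proof}

\section{Deformations of normal homogeneous metrics}\label{def}

From now on we identify $H$ with its image in $O(\fp)$. Let $\Gamma$ be the group generated by $H$ and $-\Id$, and let $S$ be the unit sphere of $\fp$. We consider
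$$
E=\tfrac12|x|^2+\ep f,
$$
where $f$ is \textit{admissible}, that is, a smooth $\Gamma$-invariant function on $S$, extended $2$-homogeneously. A \textit{flat} is an abelian plane in $\fp$. A \textit{pair} $(x,\xi)$ is an orthonormal basis of a flat, and it lies \textit{over} $x$. The set of pairs is compact.

Let $u$ and $B$ be the gradient and the Hessian of $f$ at $x$; we treat $B$ both as an operator and as a form. Put
$$
\eta=[x,u],\qquad \zeta=[\eta,u]+[x,B\eta],\qquad \beta=[x,B\xi],\qquad \gamma=[u,\xi].
$$
By (\ref{inv}), $\beta_\fh=\gamma_\fh$, and $\eta$ is a vector field on $S$ whose derivative along itself is $\zeta$. We write $V\varphi$ for the derivative of a function $\varphi$ along $V$. Let $\Sigma(f)$ be the set of pairs with $\gamma_\fh=0$. On $\Sigma(f)$ define
\begin{multline}\label{P}
P(f)=\tfrac12D^4f(\eta,\eta,\xi,\xi)+\tfrac12D^3f(\zeta,\xi,\xi)-D^3f(\eta,\xi,\beta+2\gamma)\\
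+B(\beta,\beta)+B(\beta,\gamma)+B(\gamma,\gamma)-\la\beta+\gamma,[u,B\xi]\ra-\la B\eta,[\xi,B\xi]\ra .
\end{multline}
This expression is $\Gamma$-invariant, quadratic in $\xi$ and cubic in $f$. Replacing $\beta,\gamma$ by $\beta_\fp,\gamma_\fp$, we extend it continuously to all pairs.

\begin{prop}\label{crit}
If $P(f)>0$ on $\Sigma(f)$, then $E$ defines a reversible metric of positive flag curvature for all small $\ep>0$.
\end{prop}

\begin{proof}
Let $x,\xi\in\fp$ be any orthonormal vectors, and put $\omega=[x,\xi]$. Extend $\xi$ so that $\xi'=0$. Then
$$
\dot x=\ep\eta,\quad\ddot x=\ep^2\zeta,\quad\dot\xi=-(\omega+\ep\gamma)_\fp,\quad
\ddot\xi=-\ep[\eta+\ep B\eta,\xi]_\fp-[x+\ep u,\dot\xi]_\fp .
$$
Since $A=\Id+\ep B$, we have
\begin{align*}
\tfrac12\la A''\xi,\xi\ra&=\ep\bigl(\tfrac12D^4f(\dot x,\dot x,\xi,\xi)+\tfrac12D^3f(\ddot x,\xi,\xi)
+2D^3f(\dot x,\dot\xi,\xi)+B(\dot\xi,\dot\xi)+B(\ddot\xi,\xi)\bigr),\\
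A'\xi&=\ep\bigl(\beta+\ep[u,B\xi]+B\dot\xi+D^3f(\dot x,\xi,\cdot)\bigr)_\fp,\\
[x,y]&=\omega+\ep\beta,\qquad [v,y]=\omega+\ep\beta+\ep\gamma+\ep^2[u,B\xi].
\end{align*}
Put $d=\ep+|\omega|$. The Jacobi identity $[\eta,\xi]=[x,\gamma]-[u,\omega]$ gives
$\ddot\xi=[x,\omega_\fp-\ep\gamma_\fh]_\fp+O(\ep d)$. So, up to $O(\ep d^2)$, the five terms of (\ref{kap}) are
\begin{gather*}
-\ep\la\omega_\fp,\beta_\fp\ra+\ep^2|\gamma_\fh|^2,\qquad-\tfrac34\ep^2|\beta_\fp|^2,\qquad
\tfrac12\ep\la\beta_\fp,\omega_\fp+\ep\beta_\fp\ra,\\
\tfrac14|\omega_\fp+\ep\beta_\fp|^2,\qquad\la\omega_\fh+2\ep\gamma_\fh,\omega_\fh+\ep\gamma_\fh\ra .
\end{gather*}
Their sum is $\kappa_*=\frac14|\omega|^2+\frac34|\omega_\fh+2\ep\gamma_\fh|^2$. Write
$$
\kappa-\kappa_*=\ep r_1+\ep^2r_2+\ep^3r_3+O(\ep^4).
$$
The left side is $O(\ep d^2)$. Letting $\ep\to0$, we get $r_1=O(|\omega|^2)$, and $r_2=0$ if $\omega=0$. Taking $\ep$ to be a small fixed multiple of $|\omega|$, we get $r_2=O(|\omega|)$. Hence there are positive constants $c_0,C_0$ such that, for small $\ep$,
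\begin{equation}\label{low}
\kappa\ge c_0\bigl(|\omega|^2+\ep^2|\gamma_\fh|^2\bigr)+\ep^3r_3-C_0\ep^4 .
\end{equation}

On $\Sigma(f)$ we have $\dot\xi=-\ep\gamma$, $\ddot\xi=\ep^2([u,\gamma]-[B\eta,\xi])_\fp$ and $A'\xi=\ep\beta+\ep^2e$, where $e=[u,B\xi]_\fp-B\gamma+D^3f(\eta,\xi,\cdot)$. The last term of (\ref{kap}) vanishes. The three middle terms add up to $\ep^3(B(\beta,\beta)-\la\beta,e\ra)+O(\ep^4)$. Adding the first term, we find $r_3=P(f)$. So $r_3$ has a positive lower bound on a neighborhood of $\Sigma(f)$, while $|\omega|^2+|\gamma_\fh|^2$ has one outside this neighborhood. In both regions (\ref{low}) gives $\kappa>0$ for small $\ep$.
\end{proof}

The next two lemmas give two ways of increasing $P$.

\begin{lemma}\label{sq}
Let $\nu$ be a smooth vector-valued function on $S$, extended $1$-homogeneously, such that $|\nu|^2$ is admissible. Suppose that at a pair in $\Sigma(f)$ we have $\nu=\eta\nu=\xi\nu=0$, and also $\eta\eta\nu=0$ or $D^2\nu(\xi,\xi)=0$. Then at this pair, for all $C\ge0$,
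$$
P(f+C|\nu|^2)\ge P(f)+\tfrac C2\max\{|\beta\nu|^2,|\xi\eta\nu|^2\}.
$$
\end{lemma}

\begin{proof}
The vectors $u$, $B\xi$, $B\eta$ do not change, and neither do $\eta,\zeta,\beta,\gamma$. Put $a=D^2\nu(\eta,\xi)-\gamma\nu$ and $b=\beta\nu$. By (\ref{P}), the increment of $P$ is
$$
2C\bigl(|a|^2-\la a,b\ra+|b|^2\bigr)+C\la D^2\nu(\eta,\eta)+\zeta\nu,\,D^2\nu(\xi,\xi)\ra .
$$
The second summand vanishes by assumption. It remains to note that $a+b=\xi\eta\nu$.
\end{proof}

We use this with compactness. If the hypotheses hold on a compact set of pairs, and $P(f)>0$ wherever $\beta\nu=\xi\eta\nu=0$, then a large $C$ makes $P$ positive on the whole set.

\begin{lemma}\label{thin}
Let $(V,V^*)$ be $(\eta,\xi)$ or $(\xi,\eta)$. Let $L\subset\Sigma(f)$ be compact, and let $Q\ge0$ be admissible, with $Q=D^2Q(V,V)=0$ on $L$. Let $\tau_0,\tau_1,\dots$ be smooth functions on $S$ with invariant squares. Suppose that at each pair in $L$ with $P(f)\le0$ we have $D^2Q(V^*,V^*)>0$, and $\tau_i=0\ne V\tau_i$ for some $i$. Then there is an invariant smooth function $\psi$ on $S$, arbitrarily small in $C^1$, such that $P(f+\psi Q)>0$ on $L$.
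\end{lemma}

\begin{proof}
On $L$ we have $dQ=0$ and $D^2Q(V,\cdot)=0$. Thus $u$ does not change. For $\|\psi\|_{C^1}\le1$, formula (\ref{P}) gives
$$
P(f+\psi Q)\ge\Lambda(\psi):=P(f)+\tfrac12D^2Q(V^*,V^*)D^2\psi(V,V)-C_0\|\psi\|_{C^1}
$$
with a constant $C_0$. Suppose that no $\psi$ in a given $C^1$-ball about $0$ satisfies $\Lambda(\psi)>0$ on $L$. Since $\Lambda$ is concave, the Hahn--Banach theorem gives a probability measure $m$ on $L$ with $\int\Lambda(\psi)\,dm\le0$ for all these $\psi$.

Take $\psi=C\delta^2\chi(\tau_i/\delta)$, where $\chi$ is even and compactly supported, with $\chi''(0)=2$. Letting $\delta\to0$, we obtain by dominated convergence
$$
\int_LP(f)\,dm+C\int_{\tau_i=0}D^2Q(V^*,V^*)(V\tau_i)^2\,dm\le0
$$
for all $i$ and all $C\ge0$. Large $C$ shows that the set $\{P(f)\le0\}$ has measure zero. Then $C=0$ gives a contradiction.
\end{proof}

Call $f$ \textit{good} on a set of pairs if $P(f)>0$ at those of them which belong to $\Sigma(f)$. The sets used below are given by closed conditions on the pair and on the $3$-jet of $f$. Goodness on such a set is an open condition in $C^4$.

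We may therefore always replace $f$ by the restriction to $S$ of an invariant polynomial, taken from the space $\mathcal V$ of those of some large bounded degree. In particular, $f$ is then analytic. Generators of the ring of invariants immerse the free part of $S/\Gamma$. So we may assume that $\mathcal V$ realizes all jets of order at most $8$ at every point of this part. The same holds for restrictions to the free part of $(S\cap\fm)/H$.

Consider a set of such jets over a base which consists of points or pairs modulo $H$, possibly with additional parameters. If its codimension exceeds the dimension of the base, then by Sard's theorem almost every $f\in\mathcal V$ avoids it. This is what we mean by \textit{generic}.

\section{The space $G_2/SU(2)$}\label{Gtwo}

Here $K=SO(4)$, the summands $\fh$ and $\fq$ are commuting copies of $su(2)$, and $\fm\otimes\C=\C^2\otimes S^3\C^2$. Every nonzero element of $\fh$ or of $\fq$ acts invertibly on $\fm$. The group $H$ acts freely on $S\cap\fm=S^7$. The flats in $\fm$ are conjugate under $K$.

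\begin{lemma}\label{flat}
If $\fa\subset\fm$ is a flat, then $[\fh,\fa]=[\fq,\fa]=\fm\ominus\fa$.
\end{lemma}

\begin{proof}
The flat $\fa$ is a Cartan subalgebra of $\fg$. There are bases $e_\alpha$ of $\fk$ and $f_\alpha$ of $\fm\ominus\fa$, indexed by the six positive roots, with $[x,e_\alpha]=\alpha(x)f_\alpha$ for $x\in\fa$. These roots form three strongly orthogonal couples $\alpha,\alpha'$. For each couple, $e_\alpha$ and $e_{\alpha'}$ span a Cartan subalgebra of $\fk$, which is the sum of a line in $\fh$ and a line in $\fq$. Neither line is spanned by $e_\alpha$ or $e_{\alpha'}$, because these vectors do not act invertibly on $\fm$. Since $\alpha,\alpha'$ are independent, the bracket of either line with $\fa$ is the span of $f_\alpha,f_{\alpha'}$.
\end{proof}

\begin{lemma}\label{comp}
The pairs contained in $\fm$ form an open and closed subset of the set of all pairs. For every other pair, $[x_\fq,\xi_\fq]\ne0$.
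\end{lemma}

\begin{proof}
Every pair satisfies $[x_\fq,\xi_\fm]=[\xi_\fq,x_\fm]$. Regard this as a linear system for $(x_\fq,\xi_\fq)$. If $(x_\fm,\xi_\fm)$ is itself a pair, the system has rank six by Lemma \ref{flat}, so it has only the zero solution. This persists nearby, which proves openness. If $[x_\fq,\xi_\fq]=0$, then $x_\fq,\xi_\fq$ are dependent, and after a rotation of the pair $\xi_\fq=0$. Then $[x_\fq,\xi]=0$, whence $x_\fq=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yesG}]
Let $(x,\xi)\in\Sigma(f)$ span a flat $\fa\subset\fm$. The vector $u\in\fm$ is orthogonal to $[\fh,x]$ and to $[\fh,\xi]$, so $u\in\fa$ by Lemma \ref{flat}. Thus $\eta=0$. Moreover, $\beta\in\fq$.

The pairs in $\fm$ depend on four parameters modulo $H$. The condition $u\in\fa$ consists of three independent equations on the $1$-jet of $f$ on $S^7/H$. The condition $\beta=0$ implies that $B(\xi,\cdot)$ vanishes on $[\fk,x]\ominus[\fh,x]$. Since $\dim[\fk,x]\ge5$, these are at least two further equations on the $2$-jet. Hence, for generic $f$, we have $\beta\ne0$ at all pairs of $\Sigma(f)$ in $\fm$.

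Put $f_C=f+\frac C2|x_\fq|^2$. Since $[\fq,\fp]\subset\fp$, we have $\Sigma(f_C)=\Sigma(f)$. By Lemma \ref{sq} with $\nu=x_\fq$, the function $f_C$ is good on the pairs in $\fm$ for large $C$. Formula (\ref{P}) also gives
$$
P(f_C)=C^3|[x_\fq,\xi_\fq]|^2+O(C^2).
$$
By Lemma \ref{comp}, this is positive on the compact set of all other pairs for large $C$. Proposition \ref{crit} completes the proof.
\end{proof}

\section{The spaces $Sp(2)/\diag(z,z)$ and $Sp(2)/\diag(z,z^3)$}\label{Sptwo}

Let $h_0$ span $\fh$, and let $j$ correspond to $z=i$. In both cases $(\fg,\fk)=(sp(2),u(2))$, and the flats in $\fm$ are Cartan subalgebras of $\fg$.

For $M_1=SO(5)/SO(2)$ we have $\fq=so(3)\cong\R^3$ and $\fm=\C^3$. The circle $H$ acts trivially on $\fq$ and by scalars on $\fm$. For $M_2$ we have
$$
\fp=\R\oplus\C_1\oplus\C_1'\oplus\C_2\oplus\C_3 .
$$
The line is spanned by the regular element $\diag(3i,-i)$. The other summands are the root planes of $2e_1$, $e_2-e_1$, $e_1+e_2$, $2e_2$, and their subscripts are the weights of $H$. In both cases, a point $x\in S$ with trivial stabilizer $H_x$ and nontrivial stabilizer $\Gamma_x$ lies in $\fm$.

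Let $W\subset S$ be the set of singular elements. It is the intersection of $\fp$ with two adjoint orbits of dimension six, so $W/H$ has dimension four. The centralizer of $x\in W$ is $\R x\oplus\fs_x$ with $\fs_x\cong su(2)$.

Let $x,\xi$ be an orthonormal basis of a Cartan subalgebra. Up to conjugation and normalization, $x=\diag(i\cos\theta,i\sin\theta)$ and $\xi=dx/d\theta$. Thus the matrix cube of $x$ is
$$
x^3=\la x^3,x\ra x+c\,\xi,\qquad c=\tfrac14\sin4\theta .
$$
The zeros of $c$ are simple and correspond to the singular elements. On $S$ define
$$
\Delta=c^2,\qquad s=\la x^3,h_0\ra=c\la\xi,h_0\ra,\qquad X=c\,\xi_\fp,\qquad Y=[\nabla s,x].
$$
These functions and vector fields are polynomial. The set $Z=\{s=0\}$ consists of the unit vectors that lie on flats. Over a regular point of $Z$ there are only the two pairs $(x,\pm\xi)$, and there $X=c\,\xi$.

Put $s_1=\eta s=Yf$. The flow of $\eta$ is $x(t)=\Ad(g_t)x$, where $g_0=1$ and $\dot g_tg_t^{-1}=-u(x(t))$. So for every pair,
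\begin{equation}\label{flow}
s(x(t))=c\,\la\Ad(g_t)\xi,h_0\ra,\qquad s_1=-c\,\la\gamma,h_0\ra=-c\,\la u,[\xi,h_0]\ra .
\end{equation}
Over the regular points, $\Sigma(f)$ is therefore given by $s=s_1=0$.

Let $D_1$ be the set of regular points of $S\cap\fm$. Let $D_2$ be the set of regular points of $Z$ whose flat contains a nonzero vector commuting with $h_0$. It is empty for $M_2$. For $M_1$ such a flat is spanned by $e\in\R^3$ and a complex multiple of $e$ in $\C^3$. So, if $\fp$ is regarded as the space of real $3\times3$ matrices, $D_2$ consists of the regular unit vectors of rank one.

The submanifolds $D_1$ and $D_2$ are disjoint, have codimensions $3$ and $4$ in $S$, and are unions of arcs of flats. Put $D=D_1\cup D_2$ and $Z_0=Z\setminus(W\cup D)$. The set $W\cup D$ is closed. We shall make $f$ good over $W$, then over $D$, and finally over $Z_0$.

\begin{lemma}\label{step0}
The points $x\in Z$ with nontrivial $H_x$ lie in $W$, and some $f$ is good over them.
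\end{lemma}

\begin{proof}
For such $x$, let $\fp'$ be the orthogonal complement in $\fp$ of the fixed space of $H_x$. We claim that $x\in W$, that $\fe=\fs_x\cap\fp$ lies in $\fp'$, and that there are injective linear maps $T:\fe\to\fp'\ominus\fe$ depending smoothly and $\Gamma$-equivariantly on $x$.

For $M_1$ we have $x\in\fq$, $\fp'=\C^3$ and $\fe=\C e$, where $e\in\R^3$ is the axis of $x$. Fix a Hermitian operator on $\C^3$ without eigenvectors in $\R^3$. Its composition with the projection onto $\fe^\perp$ is a suitable $T$.

For $M_2$ we have $x\in\R\oplus\C_k$ with $k=2$ or $3$. This subspace contains no flat, because it is a hyperplane in a subalgebra $u(2)$ and does not contain the center. Hence $x$ is singular, $H_x=\mathbb Z_k$ and $\fe\subset\fp'$. There are finitely many such orbits, since $\Delta$ is analytic and nonzero on $\R$. If $k=3$ and $x\in\C_3$, then $\fe=\C_1$, and we map it onto $\C_1'$. Otherwise $\Gamma_x$ is generated by an operator which acts on $\fp'$ as $-\Id$, as a complex structure, or as a rotation of order three without fixed vectors. Then $\fp'$ is isotypic of dimension $6\ge2\dim\fe$, and $T$ exists.

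Choose $f$ with $f=df=0$ at all these points, and with Hessian $B=T+T^*+\Pi$, where $\Pi$ is the projection onto $\fp'\ominus\fe$. For a unit vector $\xi\in\fe$, the vector $\beta=[x,T\xi]$ is nonzero and lies in $\fp'\ominus\fe$. Thus $P(f)=B(\beta,\beta)=|\beta|^2>0$.
\end{proof}

\begin{lemma}\label{step1}
We can make $f$ good, in addition, over all points $x\in W\cap\fm$ with $\eta=0$.
\end{lemma}

\begin{proof}
The set $W\cap\fm$ consists of two $K$-orbits of dimension three, and the points in question are the critical points of $f$ on it. After a small perturbation, only finitely many of their $H$-orbits need treatment, and these have trivial stabilizers. We change $f$ near each of them, keeping its values on $W\cap\fm$.

Write $\fs_x=\fe\oplus\fe'$, where $\fe\subset\fm$ is a plane and $\fe'\subset\fk$ is a line. Then $\fm=\R x\oplus\fe\oplus[\fk,x]$ and $u=\lambda x+w$ with $w\in\fe$. We are free to arrange that $w\ne0$ and that $B$ pairs $\fe$ nondegenerately with the plane $[\fk,x]\ominus[\fh,x]$. Now
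$$
P=B(\beta,\beta)+B(\beta,\gamma)+B(\gamma,\gamma)-\la\beta+\gamma,[u,B\xi]\ra,
\qquad \gamma\in\fs_x,\quad\beta\perp\fs_x .
$$
This is a quadratic form on the space $\{\xi\in\fs_x\cap\fp:\gamma_\fh=0\}$. Both the form and the space are invariant under $-\Ad(j)$. So it suffices to consider $\xi\in\fe'$ and $\xi\in\fe$ separately.

If $\xi\in\fe'$, then $0\ne\gamma\in\fe$. Adding to $B$ a large positive form on $\fe$ makes $P$ positive at this $\xi$, and changes no vector $\beta$. If $\xi\in\fe$, then $0\ne\beta\in\fq\cap\fs_x^\perp$. Adding a large positive form on $\fq\cap\fs_x^\perp$ makes $P$ positive at these $\xi$. The second addition does not affect the first case, where $\beta,\gamma\in\fm$.
\end{proof}

\begin{lemma}\label{step2}
Some $f$ is good over $W$.
\end{lemma}

\begin{proof}
Take a generic $f$ with the properties of Lemmas \ref{step0} and \ref{step1}. For $x\in W$ let $h(t)$ be the projection of $\Ad(g_t^{-1})h_0$ to $\fs_x$. Put
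$$
\tau(x)=|h(0)\wedge\dot h(0)\wedge\ddot h(0)|^2,
$$
and extend $\tau$ to a smooth invariant function on $S$. A unit vector $\xi\in\fs_x$ gives a pair in $\Sigma(f)$ exactly when it is orthogonal to $h(0)$ and $\dot h(0)$. Let $L$ be the compact set of those pairs for which $\xi$ is also orthogonal to $\ddot h(0)$. Then $\tau=0$ on $L$. We need three observations.

1) \textit{Some $\xi\in\fs_x$ satisfies $[\xi,h_0]\notin\R[x,h_0]$.} Otherwise $\fs_x=[\fs_x,\fs_x]$ would commute with $h_0$. This is impossible for $M_2$, and forces $x\in\fh$ for $M_1$. Since $\la\xi,\dot h(0)\ra=-\la u,[\xi,h_0]\ra$ for every $f$, it also follows that $h(0)$, which does not depend on $f$, cannot vanish on an open subset of the free part of $W$.

2) \textit{If $\Gamma_x$ is trivial and $\eta\in\R[x,h_0]$, then $\tau(x)\ne0$.} The condition on $\eta$ has codimension four. It says that $u=ah_0+\lambda x+w$, where $w\in\fs_x$ is arbitrary. Then $g_t=e^{-tah_0}e^{-t(\lambda x+w)}$ and $h(t)=\Ad(e^{tw})h(0)$. So $\tau\ne0$ unless $w$ is parallel or orthogonal to $h(0)$. By 1), these exceptions have codimension at least five, and a generic $f$ avoids them.

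3) \textit{If $H_x$ is trivial and $\eta\notin\R[x,h_0]$, then $\tau(x(t))\not\equiv0$.} Otherwise the analytic curve $h(t)$ has zero Wronskian and lies in a plane $\xi^\perp$. On $\fm$ the field $\eta$ takes values in $\fq$. So, moving $x$ slightly along the flow, we may assume that $\Gamma_x$ is trivial, and that $h(0)\ne0$ or $h\equiv0$. In the first case $[\xi,h_0]$ has the nonzero $\fs_x$-component $[\xi,h(0)]$. In the second case we choose $\xi$ as in 1). Either way we obtain a pair with $[\xi,h_0]\notin\R[x,h_0]$ and $\la\xi,h(t)\ra\equiv0$. But
$$
\la\xi,h^{(k)}(0)\ra=-D^kf(\eta,\dots,\eta,[\xi,h_0])+\text{terms depending on the $(k-1)$-jet}.
$$
For $k=1,\dots,7$ this gives seven independent equations, while the pairs over $W$ depend on at most six parameters modulo $H$. A generic $f$ has no such pair.

Consider a pair in $L$ with $P(f)\le0$. By Lemmas \ref{step0} and \ref{step1} and by 2), it satisfies the assumptions of 3). Hence $\tau$ vanishes at $x$ to finite order along $\eta$. Lemma \ref{thin}, with $V=\eta$, $Q=\Delta$ and $\tau_i=\eta^i\tau$, makes $P$ positive on $L$. It does not change $u$ on $W$.

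Finally take $\nu=s_1$ for the new $f$. Since $W\subset Z$ is invariant under the flow, $\nu=\eta\nu=\eta\eta\nu=0$ on $W$. Differentiating (\ref{flow}) along a flat at a zero of $c$, we get
$$
\xi\nu=\pm\la\xi,\dot h(0)\ra,\qquad\xi\eta\nu=\pm\la\xi,\ddot h(0)\ra .
$$
So Lemma \ref{sq} applies to all pairs of $\Sigma(f)$ over $W$, and $\xi\eta\nu\ne0$ outside $L$. Adding $C\nu^2$ with large $C$ completes the proof.
\end{proof}

\begin{lemma}\label{step3}
Some $f$ is good over $W\cup D$.
\end{lemma}

\begin{proof}
Let $n=\Delta^2x_\fq$ for $M_2$. For $M_1$, take the tensor product of this vector with the matrix of $2\times2$ minors of $x$. Then $n=0$ and $\ker dn=TD$ along $D$. The terms added below vanish to high order on $W$, so they preserve goodness over $W$. They also vanish with their differentials on $D$, so they do not change $u$ or $B\xi$ there.

On $D$ put $a=dn(\eta)$ and $b=dn(\beta_\fp)$. These are the images of $u$ and of its derivative $B\xi$ along the flat under the linear map $w\mapsto dn([x,w]_\fp)$. This map sends the space of possible gradients onto the image of $dn$, which has dimension $\ell\ge3$. For $x\in D_1$ the reason is that $[x,\fm]=\fk$. For $x\in D_2$ it is that $\fg$ is the sum of $[x,\fg]$ and the flat of $x$.

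Consequently, $a=b=0$ consists of $2\ell$ independent equations. Where $a\ne0$, the vanishing of $a\wedge b$ and of its first two derivatives along the flat consists of $3(\ell-1)$ independent equations. Since $\dim D/H\le4$, neither occurs for a generic $f$, which we take to be good over $W$.

We make three changes. First, Lemma \ref{sq} with $\nu=n$ makes $f$ good over the points of $D$ with $a=0$.

Second, put $\tau=|dn(\eta)\wedge dn([x,BX]_\fp)|^2$. It equals $\Delta|a\wedge b|^2$ on $D$, so where $a\neq0$ its zeros have finite order along the flats. Let $L$ consist of the pairs of $\Sigma(f)$ over $W\cup D$ with $\tau=0$. Lemma \ref{thin}, with $V=\xi$, $Q=|n|^2$ and $\tau_i=X^i\tau$, makes $P$ positive on $L$.

Third, take $\nu=n\wedge\eta n$. On $D$ it satisfies $\nu=0$ and $\eta\nu=n\wedge\eta\eta n=0$, and at pairs of $\Sigma(f)$ we have $\beta\nu=b\wedge a$. Lemma \ref{sq} now gives goodness over all of $D$.
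\end{proof}

It remains to treat $Z_0$, where $\Gamma$ acts freely. By (\ref{flow}), $Y\equiv-c[\xi,h_0]$ modulo $\R[x,h_0]$, and this class is nonzero. So $Z_0/H$ is a manifold of dimension six. In the rest of the section, linear dependence of vectors is understood modulo $\R[x,h_0]$. Note that $X\Delta\ne0=Y\Delta=\eta\Delta$ on $Z_0$. If $V_1,\dots,V_k$ are constant linear combinations of $\eta,X,Y$, then
\begin{equation}\label{top}
V_1\cdots V_ks_1=D^{k+1}f(V_1,\dots,V_k,Y)+\text{terms depending on the $k$-jet}.
\end{equation}
The new difficulty is that the corrections will move $\Sigma(f)$.

\begin{lemma}\label{step4}
Some $f$ is good over $W\cup D$ and over the zero set of
$\Phi_0=(s,\,s_1,\,\eta s_1,\,Xs_1)$.
\end{lemma}

\begin{proof}
For $V\in\{\eta,X\}$ put $\Phi_V=(\Phi_0,\,V\eta s_1,\,VXs_1)$. A generic $f$ has the following two properties on $Z_0$.

1) \textit{At the zeros of $\Phi_0$ the vectors $\eta,X,Y$ are independent.} A dependence would have the form $\eta\equiv\lambda Y$, which is six equations on the $1$-jet. By (\ref{top}), $Xs_1=0$ is a seventh equation, and this excludes $\lambda=0$. If $\lambda\ne0$, there is one more parameter, and $\eta s_1=0$ gives the eighth equation $Ys_1=0$.

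2) \textit{At the zeros of $\Phi_V$ we have $\eta\Phi_V\wedge Y\Phi_V\ne0$ and $X\Phi_V\wedge Y\Phi_V\ne0$.} Otherwise $U\Phi_V=0$ for a nonzero combination $U$ of $\eta,Y$ or of $X,Y$. By 1) and (\ref{top}), $\Phi_V=0$ is five independent equations on the $3$-jet. The conditions $UV\eta s_1=UVXs_1=0$ are two more, on the $4$-jet. This excludes $U\parallel V$. If $U\nparallel V$, the direction of $U$ is one more parameter, and $U\eta s_1=UXs_1=0$ contains an eighth independent equation.

Starting from Lemma \ref{step3}, we make $f$ good over the zeros of $\Phi=\Phi_\eta$, then of $\Phi=\Phi_X$, and then of $\Phi=\Phi_0$. At each stage we first make $f$ generic. The zeros of $\Phi$ over which $f$ is not good form a compact set $N$. It is disjoint from $W\cup D$ and from the zero sets treated earlier. Let $\rho\ge0$ be an invariant function, positive on $N$, whose support is also disjoint from these sets.

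At the first two stages put $\Psi=(\Phi\wedge Y\Phi,\,\vartheta\Phi)$, where $0<\vartheta\le1$. At the third put $\Psi=\Phi$. On $N$ the norms $|\eta\Psi|$ and $|\xi\Psi|$ have a positive lower bound independent of $\vartheta$. This follows from 2) at the first two stages, and from $\Phi_\eta\ne0$, $\Phi_X\ne0$ at the third. Choose $C>0$, independent of $\vartheta$, such that
\begin{equation}\label{goal}
P(f)+4C\rho\,|\eta\Psi|^2|\xi\Psi|^2>0
\end{equation}
at all zeros of $\Phi$ in the support of $\rho$. Let $\chi$ be a smooth compactly supported radial function which equals $|\cdot|^4$ on the unit ball. We add to $f$ the invariant function
$$
\varphi=C\rho\,\delta^4\chi(\Psi/\delta).
$$
Its $C^k$-norm is $O(\delta^{4-k})$ for $k\le4$, uniformly in $\vartheta$. For small $\delta$ it therefore creates no new zeros of the maps treated earlier.

We claim that the zeros of the new $\Phi$ in the support of $\rho$ satisfy $|\Psi|<\delta$. This is clear outside the support of $\varphi$. At the third stage $\Phi$ depends only on the $2$-jet, so it changes by $O(\delta^2)$, which proves the claim. At the first two stages, by (\ref{top}), it changes by $O(\delta^2+|D^3\varphi(Y,\cdot,\cdot)|)$. On the support of $\varphi$ we have $\Phi=O(\delta/\vartheta)$, and hence
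$$
Y\Psi=(\Phi\wedge YY\Phi,\,\vartheta Y\Phi)=O(\vartheta+\delta/\vartheta).
$$
So the change of $\Phi$ is $O(\delta(\vartheta+\delta/\vartheta))$. Since $\Psi=O(|\Phi|)$, the claim holds if first $\vartheta$ and then $\delta$ is taken small.

In the region $|\Psi|<\delta$ we have $\varphi=C\rho|\Psi|^4$, and therefore
$$
D^4\varphi(\eta,\eta,\xi,\xi)\ge8C\rho\,|\eta\Psi|^2|\xi\Psi|^2-O(\delta).
$$
All other changes in (\ref{P}) are $O(\delta)$. As $\delta\to0$, the new zeros of $\Phi$ approach the old ones. By (\ref{goal}), $P(f+\varphi)$ is positive over them for small $\delta$. Outside the support of $\rho$ nothing has changed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yesSp}]
Take a generic $f$ as in Lemma \ref{step4}. By (\ref{top}), the seven functions $X^is_1$, $0\le i\le6$, have no common zero in $Z_0$. The pairs of $\Sigma(f)$ with $\xi s_1=0$ and $P(f)\le0$ lie over a compact subset of $Z_0$, on which $\eta s_1\ne0$. Let $\rho\ge0$ be invariant, positive on this subset, and zero near $W\cup D$.

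Let $L$ consist of the pairs of $\Sigma(f)$ with $\xi s_1=0$ over the support of $\rho$. Apply Lemma \ref{thin} with $V=\xi$, $Q=\rho s_1^2$ and $\tau_i=X^is_1$. Adding $\psi Q$ to $f$ replaces $s_1=Yf$ by
$$
s_1\bigl(1+2\psi\rho\,Ys_1+s_1Y(\psi\rho)\bigr).
$$
The second factor is positive when $\psi$ is small in $C^1$. So neither $\Sigma(f)$ nor its subset $\{\xi s_1=0\}$ changes, and $P$ is now positive on this whole subset.

Finally, the function $\nu=s$ vanishes on all flats, and $\eta\nu=s_1$ vanishes on $\Sigma(f)$ by (\ref{flow}). Adding $Cs^2$ preserves $\Sigma(f)$. By Lemma \ref{sq}, it increases $P$ by at least $\frac C2(\xi s_1)^2$. For large $C$ we obtain $P>0$ on all of $\Sigma(f)$, and Proposition \ref{crit} gives the required metric.
\end{proof}

\begin{remark}
The hypothesis of Proposition \ref{crit} is open in $C^4$. So in Theorems \ref{yesG} and \ref{yesSp} the function $f$ can be taken polynomial on $S$, and the metrics are then real analytic.
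\end{remark}

\end{document}
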